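\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Kh}{\widetilde{Kh}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\lnk}{\bowtie}
\newcommand{\wh}{\widehat}

\begin{document}

\title{An $\mathfrak{sl}_2$ symmetry in $\Z_2$ Khovanov homology and the rank of ribbon knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use two-dimensional faces of the cube of resolutions to construct an action of $\mathfrak{sl}_2$ on the reduced $\Z_2$ Khovanov homology of any knot, and deduce a formula for its rank modulo $8$. We also show that a ribbon knot of fusion number one has rank $1$ modulo $8$ over every field. This answers a question of Dunfield, Gong, Hockenhull, Marengon and Willis.
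\end{abstract}

\maketitle

\section{Introduction}

The determinant of a ribbon knot is congruent to $1$ modulo $8$, and a folk conjecture predicted the same for the rank of its reduced Khovanov homology. Dunfield, Gong, Hockenhull, Marengon and Willis \cite{DGHMW} found counterexamples over $\Q$ and over $\Z_p$ for odd $p$. Their computations on 2.4 million ribbon knots produced no counterexample over $\Z_2$. They also produced none of fusion number one, that is, none obtained from the two-component unlink by attaching a single band.

They asked whether the congruence holds for fusion number one, over some or all fields \cite[Question 1.9]{DGHMW}, and whether it holds for all ribbon knots over $\Z_2$ \cite[Question 1.6]{DGHMW}. The best previous result is due to Lipshitz and Sarkar \cite[Theorem 1.8]{DGHMW}. It gives the congruence modulo $4$, for fusion number one and in characteristic different from $2$. We answer the first question.

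\begin{thm}\label{Fusion}
If $K$ is a ribbon knot of fusion number one and $k$ is a field, then $\dim \Kh(K;k)\equiv 1 \pmod 8$.
\end{thm}

Over $\Z_2$ this is a consequence of a symmetry that every knot has. Write $\Kh(K)$ for the reduced homology over $\Z_2$, with homological grading $h$ and quantum grading $q$, normalized so that the unknot lies in bidegree $(0,0)$. The grading $q$ is even. Let $J$ denote multiplication by $q/2$ modulo $2$.

\begin{thm}\label{Main}
For every knot $K$ there are endomorphisms $e$ and $f$ of $\Kh(K)$, of bidegrees $(-2,-4)$ and $(2,4)$, such that
$$e^2=0,\qquad ef+fe=J.$$
In particular, the part of $\Kh(K)$ with $q\equiv 2\pmod 4$ has a basis that consists of pairs of elements in bidegrees $(h,q)$ and $(h+2,q+4)$.
\end{thm}

The operators $e,f,J$ satisfy the relations of $\mathfrak{sl}_2$ over $\Z_2$. The last statement of the theorem is false over $\Q$, see Section 7.

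To state the resulting congruence, recall that the reduced Bar-Natan complex over $\Z_2[H]$ splits up to homotopy, see \cite{BN}, \cite{Turner}. One summand has rank one and is generated in bidegree $(0,s)$, where $s=s(K)$ is the Rasmussen invariant over $\Z_2$. The others have two generators $a,b$, with differential $a\mapsto H^\ell b$ for some {\it length} $\ell\geq 1$. Let $N(K)$ be the sum of $(-1)^{q(a)/2}$ over the summands of even length, and let $\epsilon(K)\in\{0,1\}$ be the parity of $s/2$.

\begin{thm}\label{Rank}
For every knot $K$,
$$\dim\Kh(K)\equiv 1+4\Arf(K)-2\epsilon(K)+2N(K)\pmod 8.$$
In particular, $\dim \Kh(K)\equiv 1\pmod 8$ for every slice knot that has no summand of even length.
\end{thm}

The operator $f$ was suggested by the face maps and edge homotopies of Szab\'o's geometric spectral sequence \cite{Szabo}. Szab\'o attaches maps to the higher-dimensional faces of the cube by a rule read off from the planar configuration of circles and arcs. His differential depends on a decoration of the crossings. Changing the decoration adds the commutator with an edge homotopy, so an identity can be checked in whichever decoration is most convenient. Here the analogue of a decoration is a weight at each crossing. The operator $e$ is easy to define when the weights are zero. The operator $f$ becomes visible when they are generic: it comes from the Steenrod square $Sq^2$ acting on the weights, corrected by a sum over pairs of interleaved arcs.

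The weighted complex is the twisted Khovanov complex of Roberts \cite{Roberts}, which goes back to work of Baldwin, Ozsv\'ath and Szab\'o. Its independence of the weights is due to Jaeger \cite{Jaeger}. Gorsky, Hogancamp and Mellit \cite{GHM} constructed an action of $\mathfrak{sl}_2$ on HOMFLY-PT homology in characteristic zero. Sano \cite{Sano1}, \cite{Sano2} transferred one of its generators to Khovanov homology, and our $e$ is a mod $2$ form of that operator, up to normalization. What is new is $f$ and the commutation relation. The action of $\mathfrak{sl}_2$ in \cite{QRSW} is a different one, since it preserves the homological grading.

Section 2 defines $e$, and Section 3 introduces the weights. In Section 4 we study two-dimensional configurations, and in Section 5 we prove Theorem \ref{Main}. Section 6 contains the proofs of Theorems \ref{Rank} and \ref{Fusion}. For fields other than $\Z_2$, the classification of Khovanov multicurves \cite{KWZ2} takes the place of Theorem \ref{Main}. We do not settle \cite[Question 1.6]{DGHMW} for arbitrary ribbon knots; Theorem \ref{Rank} reduces it to a congruence for $N(K)$.

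\section{Preliminary constructions}

In Sections 2--5 we work in characteristic $2$, and $[u,v]=uv+vu$.

Fix an oriented diagram of $K$ with $n$ crossings, of which $n_+$ are positive and $n_-$ are negative, and fix a base point $P$ on it. We identify a resolution with the set $I$ of crossings that are given the $1$-resolution. At a positive crossing the $0$-resolution is the oriented one. At each crossing $c$ there is an arc joining the two local strands of $I$. Surgery along it changes the resolution at $c$, and we denote the result by $I_c$. Changing the resolution at two crossings gives $I_{cc'}$.

Let $V(I)$ be the algebra over $\Z_2$ with one generator $x_Z$ for each circle $Z$ of $I$, subject to $x_Z^2=0$, and to $x_Z=0$ for the circle through $P$. Let $C=\bigoplus_I V(I)$. If $I$ has $r$ circles, a monomial of degree $m$ in $V(I)$ has gradings
$$h=|I|-n_-,\qquad q=r-1-2m+|I|+n_+-2n_-,$$
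and we put
\begin{equation}\label{delta}
\delta=\frac q2-h=\frac{r-1-|I|+n_+}{2}-m.
\end{equation}

There is a saddle map $V(I)\to V(I_c)$. If two circles merge, it identifies their variables. If $Z$ splits into $Z_1$ and $Z_2$, it replaces $x_Z$ by $x_{Z_1}$ and multiplies by $x_{Z_1}+x_{Z_2}$.

\begin{defn}
The map $d_c$ is the saddle map on $V(I)$ if $c\notin I$, and is zero otherwise. The {\it edge homotopy} $\chi_c$ is the saddle map on $V(I)$ if $c\in I$, and is zero otherwise.
\end{defn}

The homology of $d=\sum_c d_c$ is $\Kh(K)$, see \cite{Kh}, \cite{Kh2}. The map $\chi_c$ has bidegree $(-1,-2)$, so it preserves $\delta$.

For an edge $a$ of the diagram, let $x_a$ be multiplication by the variable of the circle that contains $a$. Let $X_c$ be multiplication by $x_Z+x_{Z'}$, where $Z$ and $Z'$ are the circles at the two ends of the arc at $c$. Then $X_c=x_a+x_{a'}$, where $a$ and $a'$ are the incoming and outgoing edges of either strand through $c$.

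We will use the following standard properties of the TQFT. Saddle maps at different crossings commute with each other, and they commute with every $x_a$. Furthermore
\begin{equation}\label{basic}
\chi_c^2=0,\qquad [d,\chi_c]=X_c,\qquad \chi_cx_a=\chi_cx_b \quad\text{for any edges $a,b$ at $c$}.
\end{equation}
In particular $\chi_cX_c=0$.

\begin{defn}
Two crossings are {\it linked}, written $c\lnk c'$, if they are met in the order $c,c',c,c'$ along the knot. Let $\lambda_c(I)$ be $0$ if $I$ has the oriented resolution at $c$, and $1$ otherwise.
\end{defn}

\begin{lemma}\label{linked}
Every crossing $c$ is linked with an even number of crossings. On $V(I)$ we have
$$\sum_{c'\lnk c}X_{c'}=\lambda_c(I)\,X_c.$$
\end{lemma}

\begin{proof}
The oriented resolution at $c$ alone splits the diagram into two closed curves. They meet exactly at the crossings linked with $c$, and two closed plane curves cross an even number of times.

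Follow the knot from an edge $a$ that leaves $c$ until it first returns to $c$, along an edge $b$. This path passes once through each crossing linked with $c$, and an even number of times through every other crossing. The sum therefore telescopes to $x_a+x_b$. The edges $a$ and $b$ lie on the same local strand of the oriented resolution at $c$, and on different local strands of the other one.
\end{proof}

\begin{defn}
Let $e=\sum \chi_c\chi_{c'}$, summed over the unordered pairs of linked crossings.
\end{defn}

\begin{lemma}\label{echain}
The map $e$ commutes with $d$, has bidegree $(-2,-4)$, and satisfies $e^2=0$.
\end{lemma}

\begin{proof}
We have $[d,e]=\sum_c\chi_c\sum_{c'\lnk c}X_{c'}$, which vanishes by Lemma \ref{linked} and $\chi_cX_c=0$. The $\chi_c$ commute and have square zero, so $e^2=0$.
\end{proof}

\section{Decorations}

\subsection{Dependence on the weights}

Let $\F$ be the field of rational functions over $\Z_2$ in variables $t_c$, one for each crossing. On $C\otimes\F$ consider
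$$D=d+\sum_c t_cX_c,\qquad \Phi=\prod_c(1+t_c\chi_c).$$
The map $D$ lowers $\delta$ by one. The map $\Phi$ preserves $\delta$, and $\Phi^2=1$. Let $\partial_c=\partial/\partial t_c$ act on the coefficients. We will write
$$t^c=\sum_{c'\lnk c}t_{c'},\qquad \partial^c=\sum_{c'\lnk c}\partial_{c'},\qquad \Delta=\sum_{c\lnk c'}\partial_c\partial_{c'},$$
where the last sum is over unordered pairs. By Lemma \ref{linked}, $\sum_c\partial^c=0$.

\begin{lemma}\label{gauge}
Conjugation by $\Phi$ takes $d$, $e$, $\partial_c$ and $J$ to
$$D,\qquad e,\qquad \nabla_c=\partial_c+\chi_c,\qquad J+\sum_c t_c\chi_c$$
respectively.
\end{lemma}

\begin{proof}
Conjugation by $1+t_c\chi_c$ takes an $\F$-linear operator $u$ to $u+t_c[u,\chi_c]+t_c^2\chi_cu\chi_c$. Apply this one crossing at a time, using (\ref{basic}), $\chi_cX_c=0$ and $[J,\chi_c]=\chi_c$. Finally $\Phi\cdot\partial_c(\Phi)=\chi_c$.
\end{proof}

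So $\Phi$ identifies the homology of $D$ with $\Kh(K)\otimes\F$. The last three operators in the lemma commute with $D$, and hence so does
\begin{equation}\label{Edef}
E=e+\sum_{c\lnk c'}\nabla_c\nabla_{c'}=\Delta+\sum_c\chi_c\partial^c.
\end{equation}
These operators are additive, but $\nabla_c$ and $E$ are not $\F$-linear.

\subsection{Connected resolutions}

On $V(I)\otimes\F$ the operator $X=\sum_c t_cX_c$ is multiplication by $\sum_Z w(Z)x_Z$. Here $w(Z)$ is the sum of $t_c$ over the arcs that have exactly one end on $Z$. If $I$ has more than one circle, choose a circle $Z$ that misses $P$. The diagram is connected, so $w(Z)\neq0$, and
$$\eta=w(Z)^{-1}\,\partial/\partial x_Z$$
satisfies $\eta^2=0$ and $[X,\eta]=1$. If $I$ has a single circle, we call it {\it connected} and put $\eta=0$.

Let $\wh C=\bigoplus\F\cdot T$, summed over the connected resolutions $T$. Let $\iota$ and $\pi$ be its inclusion into $C\otimes\F$ and the projection onto it. By the homological perturbation lemma,
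$$i=\sum_{k\geq0}(\eta d)^k\iota,\qquad p=\pi\sum_{k\geq0}(d\eta)^k$$
are inverse homotopy equivalences between $(C\otimes \F,D)$ and $(\wh C,\wh D)$, where $\wh D=\pi d\,i$. Both preserve $\delta$. For an additive operator $u$ we write $\wh u=p\,u\,i$. If $u$ commutes with $D$, then $\wh u$ commutes with $\wh D$, and the two induce the same map on homology.

\begin{defn}
Let $T$ be connected. Write $c\sim c'$ if the endpoints of the arcs at $c$ and $c'$ are interleaved on the circle of $T$. Let
$$A_c=t_c+\sum_{c'\sim c}t_{c'},\qquad R_{cc'}=\frac1{A_c}+\frac1{A_{c'}}.$$
\end{defn}

The relation $\sim$ and these functions depend on $T$. The resolution $T_c$ has two circles, and both have $w=A_c$. The resolution $T_{cc'}$ is connected exactly when $c\sim c'$.

\begin{lemma}\label{transfer}
Let $T$ be connected and let $\varphi\in\F$.
\begin{enumerate}
\item $\wh D(\varphi T)=\sum R_{cc'}\,\varphi\,T_{cc'}$, summed over the unordered pairs $c\sim c'$ with $c,c'\notin T$.
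\item Let $G:\F\to\F$ be additive, acting on coefficients. Then $pGi=G$ and $pJi=J$.
\item If $c\notin T$, then $p\chi_cG\,i(\varphi T)=G(\varphi/A_c)\,T$. If $c\in T$, then
$$p\chi_cG\,i(\varphi T)=\frac{G\varphi}{A_c}\,T+\sum_{c'\sim c,\ c'\notin T}\Big(\frac{G\varphi}{A_c}+G\Big(\frac{\varphi}{A_{c'}}\Big)\Big)T_{cc'}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{delta}), $\wh D$ increases $|T|$ by two, so $\wh D=\pi d\eta d\iota$. This gives (1).

A resolution that differs from a connected one at $k$ crossings has at most $k+1$ circles. Since $i$ and $p$ preserve $\delta$, formula (\ref{delta}) has two consequences. First, $(\eta d)^kT$ involves only the monomial $1$, in resolutions with $k+1$ circles. Second, $p$ vanishes on every monomial except the {\it full} ones, which contain the variables of all the circles that miss $P$. The monomial $1$ is full only in a connected resolution. This proves (2).

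The image under $\chi_c$ of the monomial $1$, in a resolution with $k+1$ circles, contains a full monomial in only two cases.

In the first case $k=0$ and $c\in T$. The image is the variable of the circle of $T_c$ that misses $P$. The map $p$ divides its coefficient by $A_c$ and then merges the two circles, either at $c$ or at a crossing $c'\notin T$ with $c'\sim c$.

In the second case $k=1$, and $\chi_c$ merges the two circles of some $T_{c'}$ with $c'\notin T$. The coefficient of $i(\varphi T)$ at $T_{c'}$ is $\varphi/A_{c'}$. Either $c=c'$, or $c\in T$ and $c\sim c'$. Adding the two cases gives (3).
\end{proof}

Taking $G=1$, we get
\begin{equation}\label{chihat}
\wh\chi_c(\varphi T)=\frac{\varphi}{A_c}\,T+\sum R_{cc'}\,\varphi\,T_{cc'},
\end{equation}
where the sum is over $c'\notin T$ with $c'\sim c$ if $c\in T$, and is empty if $c\notin T$.

\section{$2$-dimensional configurations}

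Two interleaved arcs on a circle are the configurations of Types 8 and 16 in \cite{Szabo}. We record all of them in a quadratic form.

\begin{defn}
For a connected resolution $T$ let
$$Q_T=\sum_{c\sim c'}t_ct_{c'}+\sum_{c\in T}t_c^2,$$
where the first sum is over unordered pairs.
\end{defn}

Note that $\partial_cQ_T=A_c+t_c$, and that $\partial_cA_{c'}=\partial_{c'}A_c$.

\begin{lemma}\label{pivot}
Suppose that $c\sim c'$ in $T$, and let $T'=T_{cc'}$. Then the only variables that occur in both $A_c$ and $A_{c'}$ are $t_c$ and $t_{c'}$, and
$$Q_T+Q_{T'}=A_cA_{c'}.$$
\end{lemma}

\begin{proof}
Interleaved arcs lie on opposite sides of the circle, so no arc is interleaved with both $c$ and $c'$. This is the first statement.

The second follows from the usual pivot rule for chord diagrams, which we recall. Let $M$ and $M'$ be the sets of the remaining arcs that are interleaved with $c$ and with $c'$ respectively. Read the circle of $T$ as $c\,\alpha_1\,c'\,\alpha_2\,c\,\alpha_3\,c'\,\alpha_4$, where the $\alpha_j$ are segments. The circle of $T'$ then reads $c\,\alpha_1\,c'\,\alpha_4\,c\,\alpha_3\,c'\,\alpha_2$. An arc in $M$ joins $\alpha_2$ to $\alpha_3$, or $\alpha_1$ to $\alpha_4$. An arc in $M'$ joins $\alpha_1$ to $\alpha_2$, or $\alpha_3$ to $\alpha_4$. Every other arc has both ends on one segment.

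It follows that in $T'$ the arc $c$ is interleaved with $c'$ and $M'$, and the arc $c'$ with $c$ and $M$. Two of the remaining arcs change their interleaving exactly when one lies in $M$ and the other in $M'$. Let $a$ and $b$ be the sums of the variables in $M$ and $M'$, and let $u=t_c+t_{c'}$. Then
$$Q_T+Q_{T'}=u(a+b)+ab+u^2=(u+a)(u+b)=A_cA_{c'}.\qedhere$$
\end{proof}

The next lemma compares interleaving in $T$ with linking along the knot. It is a form of Rosenstiehl's relations for Gauss codes \cite{Ros}. We abbreviate $\lambda_c=\lambda_c(T)$ and $u_c=t_c+t^c$.

\begin{lemma}\label{inverse}
For a connected resolution $T$ we have
\begin{align}
\partial^cA_c&=1+\lambda_c, &\partial^cA_{c'}&=\lambda_c\,\partial_cA_{c'}\quad (c'\neq c),\label{inv1}\\
\sum_{c'\lnk c}A_{c'}&=t_c+\lambda_cA_c, &\partial^cQ_T&=u_c+\lambda_cA_c.\label{inv2}
\end{align}
\end{lemma}

\begin{proof}
Let $Z$ be the circle of $T_{c'}$ that misses $P$. For any crossing $y$, the operator $X_y$ acts on $V(T_{c'})$ as $(\partial_yA_{c'})\,x_Z$. So Lemma \ref{linked} gives $\partial^cA_{c'}=\lambda_c(T_{c'})\,\partial_cA_{c'}$, which is (\ref{inv1}).

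By the symmetry $\partial_yA_{c'}=\partial_{c'}A_y$, the coefficient of $t_y$ in $\sum_{c'\lnk c}A_{c'}$ is $\partial^cA_y$. Together with (\ref{inv1}) this gives the first equation in (\ref{inv2}). The second follows, since $\partial_{c'}Q_T=A_{c'}+t_{c'}$.
\end{proof}

\section{Proof of $ef+fe=J$}

\subsection{The definition of $F$}

Consider the ring homomorphism $\F\to\F[z]/(z^3)$ given by $t_c\mapsto t_c+zt_c^2$, and write it as $1+zS+z^2S_2$. Thus $S$ and $S_2$ are the first two Steenrod squares, extended to rational functions. The map $S$ is a derivation, and
$$S_2(\varphi\psi)=S_2(\varphi)\psi+S(\varphi)S(\psi)+\varphi S_2(\psi).$$
Both maps commute with $\partial_c$, because the derivative of $t+zt^2$ is $1$.

A nonzero linear form $A$ with coefficients in $\Z_2$ is sent to $A(1+zA)$. Hence
\begin{equation}\label{sq}
S(1/A)=1,\qquad S_2(1/A)=A,\qquad S(1/A^2)=0,\qquad S_2(1/A^2)=1.
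\end{equation}

\begin{defn}
Let $F_T=S_2+Q_T$, an additive operator on $\F$. Define $F:\wh C\to\wh C$ by $F(\varphi T)=(F_T\varphi)\,T$. The operator $S$ acts on $\wh C$ through the coefficients.
\end{defn}

\begin{lemma}\label{local}
The following identities of operators on $\F$ hold.
\begin{enumerate}
\item If $c\sim c'$ in $T$ and $T'=T_{cc'}$, then $F_{T'}R_{cc'}=R_{cc'}F_T$ and $SR_{cc'}=R_{cc'}S$.
\item $[F_T,1/A_c]=A_c+S$, \ $[S,1/A_c]=1$, \ and \ $[F_T,1/A_c^2]=1$.
\item $[F_T,\partial_c]=A_c+t_c$ \ and \ $[F_T,\partial^c]=u_c+\lambda_cA_c$.
\end{enumerate}
In particular $F$ commutes with $\wh D$.
\end{lemma}

\begin{proof}
By (\ref{sq}) we have $S(R_{cc'})=0$ and $S_2(R_{cc'})=A_c+A_{c'}=A_cA_{c'}R_{cc'}$. So (1) follows from Lemma \ref{pivot}. Part (2) follows from (\ref{sq}). In (3) the commutators are $\partial_cQ_T$ and $\partial^cQ_T$, so we can use (\ref{inv2}). The last claim follows from (1) and Lemma \ref{transfer}.
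\end{proof}

\subsection{The commutator}

Choose an order on each linked pair, and let
$$L=\sum_{c\lnk c'}\wh\nabla_c\wh\nabla_{c'}.$$
By (\ref{Edef}), the chain map $\wh E+L$ induces $e$ on homology. Let $\mu$ be the number of linked pairs.

\begin{lemma}\label{comm1}
$[F,L]=\mu+\sum_c t^c\,\wh\nabla_c$.
\end{lemma}

\begin{proof}
We have $\wh\nabla_c=\partial_c+\wh\chi_c$. By (\ref{chihat}) and Lemma \ref{local},
$$[F,\wh\nabla_c]=(A_c+t_c)+(A_c+S)=t_c+S,\qquad [S,\wh\nabla_c]=1.$$
For $c\neq c'$ this gives
$$[F,\wh\nabla_c\wh\nabla_{c'}]=t_c\wh\nabla_{c'}+t_{c'}\wh\nabla_c+S(\wh\nabla_c+\wh\nabla_{c'})+1.$$
When we sum over the linked pairs, the terms containing $S$ cancel, because each crossing lies in an even number of pairs.
\end{proof}

For a connected resolution $T$ define
$$\gamma(T)=\Delta Q_T+\sum_{c\in T}\lambda_c+(n-|T|)\ \in\Z_2,$$
and let $\gamma$ act on $\wh C$ by multiplying $T$ by $\gamma(T)$.

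\begin{lemma}\label{comm2}
$[F,\wh E]=\gamma+\sum_c t^c\partial_c+\sum_c u_c\wh\chi_c$.
\end{lemma}

\begin{proof}
By (\ref{Edef}) we have $\wh E=\Delta+\sum_c p\chi_c\partial^c i$, and Lemma \ref{transfer} lists the components of this operator.

{\bf Components from $T$ to $T'=T_{cc'}$.} Here $c\in T$, $c'\notin T$ and $c\sim c'$. Write $A=A_c$, $B=A_{c'}$ and $R=R_{cc'}$. By (\ref{inv1}), the component of $\wh E$ is
$$\frac1A\,\partial^c+\partial^c\circ\frac1B=R\,\partial^c+\frac{\lambda_c}{B^2}.$$
Lemmas \ref{pivot} and \ref{local} give
\begin{align*}
F_{T'}R\,\partial^c+R\,\partial^cF_T&=R\,(u_c+\lambda_cA),\\
F_{T'}B^{-2}+B^{-2}F_T&=1+AB\cdot B^{-2}=AR.
\end{align*}
So the component of $[F,\wh E]$ is $u_cR$. By (\ref{chihat}), this agrees with the right hand side.

{\bf The component from $T$ to itself.} By (\ref{inv1}), the component of $\wh E$ is
$$\Delta+\sum_c\frac1{A_c}\,\partial^c+\sum_{c\notin T}\frac{1+\lambda_c}{A_c^2}.$$
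The commutators of $F_T$ with these three terms are
$$\Delta Q_T+\sum_c(u_c+\lambda_cA_c)\,\partial_c,\qquad
\sum_c\Big((A_c+S)\,\partial^c+\frac{u_c}{A_c}+\lambda_c\Big),\qquad
\sum_{c\notin T}(1+\lambda_c).$$
Now $\sum_cS\partial^c=0$, and (\ref{inv2}) gives $\sum_cA_c\partial^c=\sum_c(t_c+\lambda_cA_c)\,\partial_c$. The total is therefore
$$\gamma(T)+\sum_ct^c\partial_c+\sum_c\frac{u_c}{A_c},$$
as required.
\end{proof}

\begin{lemma}\label{const}
The element $\gamma(T)+q(T)/2$ of $\Z_2$ does not depend on $T$.
\end{lemma}

\begin{proof}
The connected resolutions correspond to the spanning trees of a checkerboard graph. Any two of them are therefore related by a sequence of moves $T\to T_{cc'}$ with $c\sim c'$. Consider one such move.

By Lemma \ref{pivot} and (\ref{inv1}), the term $\Delta Q_T$ changes by
$$\Delta(A_cA_{c'})=\sum_y(\partial_yA_c)(\partial^yA_{c'})=1+\lambda_c+\lambda_{c'}.$$
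Let $\nu_c$ be $1$ if $c$ is positive and $0$ otherwise. Let $\theta_c$ be $1$ if $c\in T$ and $0$ otherwise. Then $\lambda_c=1+\nu_c+\theta_c$. The sum $\sum_{y\in T}\lambda_y$ counts the positive crossings in $T$, so it changes by $\nu_c+\nu_{c'}$. The parity of $|T|$ does not change. Finally, $q(T)/2$ changes by $1+\theta_c+\theta_{c'}$. These changes add up to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Add Lemmas \ref{comm1} and \ref{comm2}, and apply Lemma \ref{const}. For some constant $\kappa\in\Z_2$ we get
$$[F,\wh E+L]=J+\sum_ct_c\wh\chi_c+\kappa.$$
Identify the homology of $\wh C$ with $\Kh(K)\otimes\F$ by means of $\Phi\circ i$. By Lemmas \ref{gauge} and \ref{transfer}, the chain map $F$ induces an additive map $F_*$ with
$$[F_*,e\otimes1]=(J+\kappa)\otimes1.$$
Choose a $\Z_2$-linear map $\rho:\F\to\Z_2$ with $\rho(1)=1$, and define $f_0$ on $\Kh(K)$ by
$$f_0(v)=(1\otimes\rho)\,F_*(v\otimes1).$$
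Then $[e,f_0]=J+\kappa$. Let $f$ be the component of $f_0$ of bidegree $(2,4)$. Since $e$ is homogeneous, we still have $[e,f]=J+\kappa$.

Let $V$ be the Jones polynomial of $K$, so that $V(1)=1$ and $V(-1)\equiv1\pmod4$. Modulo $2$, the dimension of $\Kh(K)$ is $V(1)=1$, and the trace of $J$ is $(V(1)-V(-1))/2=0$. Taking traces in $[e,f]=J+\kappa$ gives $\kappa=0$.

The relation $e^2=0$ is part of Lemma \ref{echain}. On the part with $q\equiv2\pmod4$ we have $ef+fe=1$, so there the kernel of $e$ equals its image. This gives the required basis.
\end{proof}

\section{The rank modulo $8$}

For every knot, $V(-1)$ is the value at $-1$ of the normalized Alexander polynomial. Hence
\begin{equation}\label{arf}
\sum_\delta(-1)^\delta\dim\Kh_\delta(K;k)=V(-1)\equiv1+4\Arf(K)\pmod8.
\end{equation}

\subsection{Coefficients in $\Z_2$}

\begin{proof}[Proof of Theorem \ref{Rank}]
The generators of the summands of the Bar-Natan complex give a homogeneous basis of $\Kh(K)$. Let $r$ be the number of basis elements with $\delta$ odd, and let $W$ be the sum of $(-1)^{q/2}$ over these elements. By (\ref{arf}), $\dim\Kh(K)=V(-1)+2r$.

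The difference $r-W$ is twice the number of basis elements with $\delta$ odd and $q\equiv2\pmod4$. The two members of each pair in Theorem \ref{Main} have the same $\delta$, so this number is even. It follows that
$$\dim\Kh(K)\equiv V(-1)+2W\pmod 8.$$

The generator in bidegree $(0,s)$ contributes $-\epsilon(K)$ to $W$. In a summand of length $\ell$ we have $q(b)=q(a)+2\ell$ and $\delta(b)=\delta(a)+\ell-1$. If $\ell$ is odd, the contribution of the summand is zero. If $\ell$ is even, exactly one of $a$ and $b$ has odd $\delta$, and it contributes $(-1)^{q(a)/2}$. So $W=N(K)-\epsilon(K)$, which proves the formula. For a slice knot, $s$ and $\Arf$ vanish.
\end{proof}

In what follows we use Bar-Natan's dotted cobordisms over $k[H]$, with $x^2=Hx$, and with the dot at the base point set to zero. Recall two facts. A saddle followed by its reverse equals $x_a+x_b-H$, where $x_a$ and $x_b$ are dots on the two strands of the saddle. Sliding a dot through a crossing replaces $x$ by $H-x$, up to homotopy.

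\begin{proof}[Proof of Theorem \ref{Fusion} for $k=\Z_2$]
We use the band argument of \cite{JMZ} and \cite{Sarkar}. Cutting the band turns $K$ into the two-component unlink. Let $a$ and $b$ be the two sides of the band, and put the base point on $a$. The path in $K$ from $a$ to $b$ closes up to a component of the unlink, so it passes through crossings an even number of times. Hence $x_b\simeq x_a=0$, and cutting and restoring the band induces multiplication by $-H$.

This map factors through the Bar-Natan homology of the unlink, which is free. So $H$ annihilates the torsion in the Bar-Natan homology of $K$. Thus every summand with two generators has length one, and Theorem \ref{Rank} applies.
\end{proof}

\subsection{Arbitrary fields}

Over other fields we work with tangles. The argument below also gives a second proof over $\Z_2$, but unlike Theorem \ref{Rank} it requires the band.

Let $Y$ be a four-ended tangle with a base point at one end. After removing circles, its Bar-Natan complex $[Y]$ is a bounded bigraded complex built from the two crossingless tangles. The homotopy category of such complexes has unique decompositions into indecomposables. For a crossingless tangle $\mathbf a$, the complex $\Mor(\mathbf a,[Y])$ is, up to an overall shift, the reduced Bar-Natan complex of the closure of $Y$ by $\mathbf a$. Replacing $[Y]$ by the cone of $H\cdot\mathrm{id}$ gives the reduced Khovanov complex of that closure. See \cite{KWZ1} for these facts. We need the following consequence of the classification by Kotelskiy, Watson and Zibrowius.

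\begin{thm}[\cite{KWZ1}, \cite{KWZ2}; see \cite{KWZ3} for the gradings]\label{curves}
Over any field, each indecomposable summand $\zeta$ of the cone of $H\cdot\mathrm{id}$ on $[Y]$ is a rational or a special curve of some slope, equipped with a local system. For a crossingless tangle $\mathbf a$, the homology of $\Mor(\mathbf a,\zeta)$ vanishes exactly when $\zeta$ is special and has the slope of $\mathbf a$. If $\zeta$ is special and has a different slope, then this homology has even dimension and lies in a single $\delta$ grading.
\end{thm}

Suppose that $K$ has fusion number one. Let $Y$ be the complement of a small ball around a cross-section of the band. Its closure by one crossingless tangle $\mathbf a$ is the unlink, and its closure by the other one, $\mathbf b$, is $K$. Let $p_1$ and $p_2$ be the two ends on one side of the cross-section, and take $p_1$ as the base point. These ends are joined both in $Y$ and in $\mathbf a$.

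\begin{lemma}\label{split}
Up to a shift, $[Y]\simeq\mathbf a\oplus\Gamma$, where $\Mor(\mathbf a,\Gamma)$ is acyclic and $H\cdot\mathrm{id}_\Gamma$ is null-homotopic.
\end{lemma}

\begin{proof}
Let $\Sigma:Y\to Y'$ be the saddle that joins the strands at $p_1$ and $p_2$ near the boundary, and let $\Sigma'$ be its reverse. The tangle $Y'$ consists of a short arc from $p_1$ to $p_2$, together with the unlink cut open at one point. So $Y'$ is isotopic to the union of $\mathbf a$ and a split circle, and $[Y']$ is a sum of two shifted copies of $\mathbf a$.

The dot at $p_1$ is zero, so $\Sigma\Sigma'$ is homotopic to $x-H$ or to $-x$, where $x$ is the dot on the split circle. Preceding this map by the birth of the circle and following it by its death gives $\pm\mathrm{id}_{\mathbf a}$. Hence $[Y]\simeq\mathbf a\oplus\Gamma$ for some $\Gamma$. The homologies of $\Mor(\mathbf a,[Y])$ and $\Mor(\mathbf a,\mathbf a)$ are both free of rank two over $k[H]$, so $\Mor(\mathbf a,\Gamma)$ is acyclic.

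The strand from $p_1$ to $p_2$ passes through crossings an even number of times, so $\Sigma'\Sigma\simeq-H$. Therefore $H\cdot\mathrm{id}_\Gamma$ factors, up to homotopy, through a chain map $[Y']\to\Gamma$. Every such map is null-homotopic, because $\Mor(\mathbf a,\Gamma)$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Fusion}]
By Lemma \ref{split}, the cone of $H\cdot\mathrm{id}$ on $[Y]$ is the sum of the corresponding cone on $\mathbf a$ and two copies of $\Gamma$. The two copies differ by a shift of bidegree $(1,2)$, which preserves $\delta$. In particular Theorem \ref{curves} applies to the summands of $\Gamma$. Since $\Mor(\mathbf a,\Gamma)$ is acyclic, they are all special, with the slope of $\mathbf a$. So the homology of $\Mor(\mathbf b,\Gamma)$ has even dimension in each $\delta$ grading.

The closure of $\mathbf a$ by $\mathbf b$ is the unknot. Consequently $\Kh(K;k)$ is the sum of a one-dimensional space, in some grading $\delta_0$, and a space whose dimension in each $\delta$ grading is divisible by $4$. Reducing (\ref{arf}) modulo $4$ shows that $\delta_0$ is even. Changing the signs of the terms with odd $\delta$ in (\ref{arf}) now gives
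$$\dim\Kh(K;k)\equiv V(-1)\equiv1\pmod8.\qedhere$$
\end{proof}

\section{Further remarks}

For the $(3,4)$ torus knot, $\Kh$ has generators in bidegrees $(0,6)$, $(2,10)$, $(3,12)$, $(4,12)$ and $(5,16)$. The first two form the pair of Theorem \ref{Main}. The last two form a summand of length two, and Theorem \ref{Rank} reads $5\equiv1+4-2+2$.

The pairing is special to characteristic $2$. The rational reduced homology of the $(4,5)$ torus knot has a generator in bidegree $(4,18)$, and none in $(2,14)$ or $(6,22)$, see \cite{KM}. In such a case Theorem \ref{Main} forces $2$-torsion in the reduced integral homology.

If $\Kh(K)$ lies in a single $\delta$ grading, as it does for alternating and quasi-alternating knots \cite{MO}, then the ranks are the absolute values of the coefficients of the Jones polynomial. Counting the pairs in Theorem \ref{Main} gives the following.

\begin{cor}
Let $\sum a_it^i$ be the Jones polynomial of a quasi-alternating knot. Then for every odd $m$,
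$$|a_m|-|a_{m-2}|+|a_{m-4}|-\cdots\ \geq\ 0.$$
\end{cor}

Our construction of $f$ involves choices, and only the existence of $f$ was used. This leaves a natural problem.

\begin{question}
Can $f$ be chosen to be a knot invariant that commutes with the maps induced by concordances?
\end{question}

Finally, by Theorem \ref{Rank}, the remaining part of \cite[Question 1.6]{DGHMW} is equivalent to the following.

\begin{question}
Is $N(K)$ divisible by $4$ for every ribbon knot $K$?
\end{question}

\end{document}
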